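\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}
\def\p{\partial}
\def\pb{\bar\partial}
\def\G{\Gamma}
\def\a{\alpha}
\def\C{\mathbb C}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\T{\mathbb T}
\def\B{\mathcal B}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}

\title[Fermi curves of positive Schr\"odinger operators]{Fermi Curves of Positive Two-dimensional Schr\"odinger Operators via the Argument Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Ilina, Krichever and Nekrasov showed that the Fermi curve of a two-dimensional periodic Schr\"odinger operator with positive analytic potential is an $M$-curve glued from two planes with horizontal cuts, and that the Bloch function has one pole on every oval but one. We give a short direct proof, which uses neither perturbation series nor a deformation of the potential. The equation is reduced to a first-order system whose Bloch solutions have no zeros, and the quasimomentum is shown to be a global coordinate on one half of the curve. The proof applies to every smooth real potential for which the operator is positive.
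\end{abstract}
\maketitle

\section{Introduction}

The study of two-dimensional periodic operators at a single energy level was begun by Dubrovin, Krichever and Novikov \cite{dkn}. Novikov and Veselov \cite{nv} singled out algebraic-geometric data leading to operators without magnetic field,
\[
H=-\Delta+u(x,y).
\]
Throughout this paper $u$ is real, smooth, and periodic with periods $2\pi\ell_1$ in $x$ and $2\pi\ell_2$ in $y$. A \emph{Bloch solution} with multipliers $w=(w_1,w_2)\in(\C^*)^2$ is a nonzero solution of $H\psi=0$ such that
\begin{equation}\label{bloch}
\psi(x+2\pi\ell_1,y)=w_1\psi(x,y),\qquad \psi(x,y+2\pi\ell_2)=w_2\psi(x,y).
\end{equation}
The Riemann surface parameterizing these solutions is called the \emph{Fermi curve}. Complex conjugation acts on it as an antiholomorphic involution $\tau$.

For analytic potentials, Krichever \cite{kr} constructed the Fermi curve by means of convergent perturbation series. Ilina, Krichever and Nekrasov \cite[Theorem 3.1]{ikn} described it for $u>0$: it is the double of a plane with horizontal cuts, and each fixed oval of $\tau$ except one carries one pole of the normalized Bloch function. They obtain this description from the series of \cite{kr} for nearly constant potentials. They then deform the potential and exclude degenerations of the curve, using an argument from the theory of the heat operator in \cite{kr}.

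Our goal is to prove this theorem, including the asymptotics of the cuts, by working with the given potential alone. We assume only that $H$ is \emph{positive}, that is, its lowest periodic eigenvalue is positive. This holds whenever $u\ge0$ and $u\not\equiv0$. Analyticity is not needed. The theta-functional construction in the second part of \cite{ikn} is a separate matter and is not considered here.

The idea is as follows. A positive Bloch solution turns $H\psi=0$ into the equation $\pb W=b\overline W$ with periodic $b$. All zeros of a solution $W$ have positive index, so they cannot cancel in the argument principle. For solutions built from Bloch functions, one zero would recur under translations and produce more zeros than the argument principle allows. Applied to a single Bloch solution, this splits the curve into two halves. Applied to a difference of two solutions, it shows that the quasimomentum is injective on each half, and that each oval is parameterized by the phase of the solution at the origin. The latter fact locates the poles.

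Several ingredients have earlier sources. The similarity principle and the fixed-point construction of nonvanishing solutions belong to the theory of Bers and Vekua \cite{bers,vek}. Kenig, Silvestre and Wang \cite{ksw} combined a positive solution, a stream function and the similarity principle on large discs in their work on Landis' conjecture, and we use the same reduction. Grinevich and Novikov \cite{gn} used generalized analytic functions of the spectral variable for decaying potentials below the ground state. Positive Bloch solutions are treated in \cite{kp}. Labelling solutions of a first-order system by winding numbers is familiar from \cite{hwz}. The discrete prototype of the theorem is the Harnack property of dimer spectral curves, with one divisor point on each compact oval \cite{kos,ko}. Apart from the textbook facts recalled in Section 2, the proof below is self-contained.

\section{Preliminaries}

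Put $z=x+iy$, $\p=\p_z$ and $\pb=\p_{\bar z}$. Let $\T$ be the torus of periods and $\langle f\rangle$ the mean value over $\T$. If $H$ is positive, then $u_0:=\langle u\rangle>0$. For $s=(n,m)\in\Z^2$ set
\[
\a_s=\Bigl(\frac n{2\ell_1},\frac m{2\ell_2}\Bigr).
\]
The multipliers of $e^{px+qy}$ are both real exactly when $(\im p,\im q)=\a_s$ for some $s$.

For the constant potential $u_0$ the Fermi curve is $p^2+q^2=u_0$. Its resonant points, where two different exponentials have the same multipliers, lie over
\begin{equation}\label{res}
\hat p_s=\frac m{2\ell_2}\sqrt{1+\frac{u_0}{|\a_s|^2}}+\frac{in}{2\ell_1},\qquad s\ne0.
\end{equation}
In the notation of \cite{ikn} this is $p(k^+_{n,m})$ with $E=-u_0$.

Besides interior elliptic estimates, Schauder's fixed point theorem and elementary complex analysis, we use four standard facts.

\smallskip
(A) \emph{Principal eigenvalue} (Krein--Rutman; see \cite{kp}). For $t\in\R$ the operator $e^{-tx}He^{tx}$ on $\T$ has a simple real eigenvalue $\lambda(t)$ with a positive eigenfunction. It is continuous in $t$, and $\lambda(0)$ is the lowest periodic eigenvalue of $H$.

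(B) \emph{Similarity principle} \cite{bers,vek}. Let $\pb W=b\overline W$ in $\C$, with $b$ bounded. In any disc of radius $R$ one has $W=e^hF$, where $F$ is holomorphic, $h$ is continuous and $|h|\le2R\|b\|_\infty$. (Take for $h$ the Cauchy transform of $b\overline W/W$ over the disc.) In particular, if $W\not\equiv0$, its zeros are isolated and have positive index.

(C) Let $Gf$ be the periodic solution of $\pb h=f-\langle f\rangle$ with $h(0)=0$. The operator $G:L^4(\T)\to C(\T)$ is compact, since it is bounded into $W^{1,4}(\T)$.

(D) \emph{Lyapunov--Schmidt reduction.} Let $D(p,q)$ be a holomorphic family of Fredholm operators of index zero. Locally, the points where $\ker D\ne0$ are the zeros of one holomorphic function $\delta(p,q)$. If the kernel at a given point is spanned by $f^0$, then $f^0$ extends to a holomorphic vector function $f(p,q)$ that lies in the kernel whenever $\delta=0$.

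\smallskip
Let $\B_H(w)$ be the space of solutions of $H\psi=0$ satisfying (\ref{bloch}). The operators $e^{\mp(px+qy)}He^{\pm(px+qy)}$ on $\T$ are transposes of each other and have index zero. Hence
\begin{equation}\label{dual}
\dim\B_H(w)=\dim\B_H(w^{-1}).
\end{equation}

\begin{lem}\label{pos}
If $H$ is positive, there is a solution $\phi>0$ of $H\phi=0$ such that $\phi(0)=1$ and $e^{-t_0x}\phi$ is periodic for some $t_0>0$.
\end{lem}
\begin{proof}
By (A) there is $\phi_t>0$ with $H\phi_t=\lambda(t)\phi_t$ and $e^{-tx}\phi_t$ periodic. Dividing by $\phi_t$ and averaging gives $\lambda(t)=u_0-\langle|\nabla\log\phi_t|^2\rangle\le u_0-t^2$. Since $\lambda(0)>0$, the function $\lambda$ has a positive zero.
\end{proof}

Fix $\phi$, and let $w_*$ be the multipliers of $1/\phi$. By (A) and (\ref{dual}), $\dim\B_H(w_*)=1$. The function $b=\pb\phi/\phi$ is periodic, and $\p b=\pb\bar b=u/4-|b|^2$. Consider the system
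\begin{equation}\label{dirac}
\pb V_1=bV_2,\qquad \p V_2=\bar bV_1,
\end{equation}
and let $\B(w)$ be the space of its solutions $V=(V_1,V_2)$ satisfying (\ref{bloch}).

\begin{lem}\label{red}
The map $V\mapsto V_1+V_2$ sends solutions of (\ref{dirac}) to solutions of $H\psi=0$. Its kernel is spanned by $V^*=(1/\phi,-1/\phi)$. For $w\ne w_*$ it is an isomorphism $\B(w)\to\B_H(w)$.
\end{lem}
\begin{proof}
We have $\p\pb(V_1+V_2)=(\p b+|b|^2)(V_1+V_2)=\frac u4(V_1+V_2)$. Write $V_{1,2}=\frac12(\psi\pm\chi/\phi)$. Then (\ref{dirac}) is equivalent to
\[
d\chi=(\phi\,\p\psi-\psi\,\p\phi)\,dz-(\phi\,\pb\psi-\psi\,\pb\phi)\,d\bar z .
\]
For $\psi=0$ this says that $\chi$ is constant. For $\psi\in\B_H(w)$ the form on the right is closed and has multipliers $w/w_*$. If one of them differs from $1$, there is a unique primitive with that multiplier in the corresponding direction. By uniqueness, this primitive has the required multiplier in the other direction too.
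\end{proof}

If $V$ solves (\ref{dirac}), so does $V^\tau=(\overline V_2,\overline V_1)$. Moreover, for every $c\in\C$ the function
\begin{equation}\label{Wc}
W_c=cV_1+\overline{cV_2}\qquad\text{satisfies}\qquad\pb W_c=b\overline{W_c}.
\end{equation}

\section{The Fermi curve of a positive operator}

We first recall the model surface of \cite{ikn}. Let $\Pi$ be a collection of pairwise disjoint horizontal segments of positive length in the $p$-plane. It consists of $I_0=[-p_0,p_0]$, where $p_0>0$, and of segments $I_s=[p_s^1,p_s^2]$ indexed by a finite or infinite set of pairs $s=(n,m)\ne0$. The collection is \emph{admissible} if
\begin{equation}\label{adm}
I_{-s}=-I_s,\qquad \im p_s^j=\frac n{2\ell_1},\qquad |p_s^j-\hat p_s|=o\Bigl(\frac1{n^2+m^2}\Bigr).
\end{equation}
(In \cite{ikn} the indices are written with $n\ne0$. The example at the end of this paper shows that $n=0$ must be allowed.)

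The first sheet of $\G(\Pi)$ is the $p$-plane cut along these segments, and the second sheet is its complex conjugate. Each edge of a cut is glued to its mirror image. The involution $\tau$ takes $p$ to $\bar p$ on the other sheet. Its fixed ovals are the cycles $a_s$ formed by the two edges of $I_s$. If there are $g+1$ cuts, then $\G(\Pi)$ has genus $g$ and $g+1$ ovals, so it is an $M$-curve.

\begin{theo}\label{main}
Let $u$ be smooth, real and periodic, and let $H$ be positive. Then there are an admissible collection $\Pi$, a holomorphic map $w:\G(\Pi)\to(\C^*)^2$ with $w_1=e^{2\pi\ell_1p}$, and a function $\psi(x,y,P)$, meromorphic in $P\in\G(\Pi)$, with the following properties.

{\rm(1)} $\psi(\cdot,P)$ is a Bloch solution with multipliers $w(P)$. It satisfies $\psi(0,0,P)=1$ and $\psi(\cdot,\tau P)=\overline{\psi(\cdot,P)}$.

{\rm(2)} For every $w$, the functions $\psi(\cdot,P)$ with $w(P)=w$ form a basis of $\B_H(w)$; at a pole one takes the residue. The map $P\mapsto w(P)$ is injective, except that it identifies a discrete set of pairs $P,\tau P$.

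{\rm(3)} $\psi$ has exactly one pole on each cycle $a_s$ with $s\ne0$. These poles are simple and independent of $x,y$, and there are no others.

The remainder in (\ref{adm}) is in fact $O(|s|^{-3})$.
\end{theo}

The proof rests on two statements about zeros, Lemmas \ref{one} and \ref{two}.

\begin{lem}\label{one}
If $V\in\B(w)$, then each $W_c$ vanishes either identically or nowhere.
\end{lem}
\begin{proof}
Let $W_c(z_1)\ne0$. Apply (B) in the disc $|z-z_1|<2R$, where $R\ge1$. Since $W_c$ grows at most exponentially, $|F|\le e^{CR}$ and $|F(z_1)|\ge e^{-CR}$. By Jensen's formula, $W_c$ has $O(R)$ zeros in the disc $|z-z_1|<R$.

Suppose that $W_c(z_0)=0$. This zero has nonzero index. Hence, for a small disc $U\ni z_0$, there is $\varepsilon>0$ such that $W_{c\theta}$ has a zero in $U$ whenever $|\theta-1|<\varepsilon$. Translation by a period $\omega$ multiplies $V$ by a number $r_\omega\theta_\omega$, where $r_\omega>0$ and $\omega\mapsto\theta_\omega$ is a unitary character. Thus
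\[
W_c(z+\omega)=r_\omega W_{c\theta_\omega}(z),
\]
and $W_c$ has a zero in $U+\omega$ whenever $|\theta_\omega-1|<\varepsilon$.

By the pigeonhole principle, a fixed proportion of the periods with $|\omega|<R/2$ have $\theta_\omega$ in one arc of length less than $\varepsilon$. Subtracting one of them from the others gives at least $\mathrm{const}\cdot R^2$ periods with $|\omega|<R$ and $|\theta_\omega-1|<\varepsilon$. This contradicts the bound $O(R)$.
\end{proof}

Let $0\ne V\in\B(w)$. Then $V$ vanishes nowhere, since otherwise all $W_c$ would vanish identically. If $|V_1|=|V_2|$ at some point, then $W_c$ vanishes there for some $c\ne0$, and so $V_2=-(\bar c/c)\overline V_1$ everywhere. In this case we call $V$ \emph{real}. Otherwise one of the inequalities $|V_2|<|V_1|$ and $|V_2|>|V_1|$ holds everywhere, and $V\mapsto V^\tau$ interchanges them.

Let $X$ be the set of all Bloch solutions of (\ref{dirac}) with
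\[
V_1(0)=1,\qquad \rho(V):=V_2(0),\quad|\rho(V)|\le1,
\]
with the topology of locally uniform convergence. Every Bloch solution of (\ref{dirac}) is proportional to $V$ or $V^\tau$ for some $V\in X$. An element $V\in X$ is real exactly when $|\rho|=1$, and then $V_2=\rho\overline V_1$.

For $V\in X$ the function $V_1$ has no zeros. So it can be written uniquely as
\begin{equation}\label{exp}
V_1=e^{px+qy+h}=e^{kz+l\bar z+h},\qquad k=\frac{p-iq}2,\quad l=\frac{p+iq}2,
\end{equation}
with $h$ periodic and $h(0)=0$. The exponents $p,q$ are continuous functions on $X$. Put $\a(V)=(\im p,\im q)$. The ratio $g=V_2/V_1$ is periodic, $|g|\le1$, and the first equation of (\ref{dirac}) reads $l+\pb h=bg$. Therefore
\begin{equation}\label{apriori}
l=\langle bg\rangle,\qquad h=G(bg),
\end{equation}
so $l$ and $h$ are bounded uniformly on $X$. By interior elliptic estimates, it follows that \emph{the map $p:X\to\C$ is proper}.

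A real solution has real multipliers. Hence the real elements of $X$ split into the sets
\[
R_s=\{V\in X:\ |\rho(V)|=1,\ \a(V)=\a_s\},\qquad s\in\Z^2 .
\]
These sets are compact, because $\re p-\im q=2\re l$ is bounded.

\begin{lem}\label{two}
Let $V,V'\in X$, and suppose that $(p-p',q-q')=\mu e$ with $\mu\in\C^*$ and a unit vector $e\in\R^2$. Then $V$ and $V'$ belong to the same set $R_s$, and $\rho(V)\ne\rho(V')$.
\end{lem}
\begin{proof}
Let $W=W_c$ and $W'=W'_{c'}$ be any functions (\ref{Wc}), not identically zero, built from $V$ and $V'$. We claim that $W-W'$ has no zeros.

If $V$ is real, then $W$ is a constant multiple of $V_1$. Otherwise $\max|g|<1$ and $W=cV_1\bigl(1+\bar g\,\overline{cV_1}/(cV_1)\bigr)$. In both cases $\log W-px-qy$ is a continuous periodic function of the three arguments $x$, $y$ and $\im(px+qy)$. The same applies to $W'$.

Suppose that $W(z_0)=W'(z_0)$, and let $L$ be the branch of $\log(W/W')$ vanishing at $z_0$. Choose positively oriented orthonormal coordinates $(\xi,\eta)$ with $\xi=e\cdot(x,y)$. Then
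\[
L=\mu\xi+A(\xi,\eta),
\]
where $A$ is the composition of a linear map into a four-dimensional torus with a continuous function. In particular, $A$ is bounded and $W\not\equiv W'$. Apply (B) to $W-W'=W'(e^L-1)$. It shows that the zeros of $L$ are isolated and have positive index.

Choose a line $\eta=\eta_0$ below $z_0$ that contains no zeros of $L$. On this line $|L|\ge d$ for some $d>0$. By Dirichlet's approximation theorem there are arbitrarily large $T$ such that
\[
|L(\xi,\eta_0+T)-L(\xi,\eta_0)|<d/2\qquad\text{for all }\xi .
\]
Fix such a $T$ with $z_0$ below the line $\eta=\eta_0+T$. Consider the increment of $\arg L$ around the rectangle $[-N,N]\times[\eta_0,\eta_0+T]$ as $N\to\infty$. The vertical sides contribute $o(1)$, because $L/(\mu\xi)\to1$ on them. The horizontal sides together contribute $o(1)$, because the ratio $L(\xi,\eta_0+T)/L(\xi,\eta_0)$ stays within $1/2$ of $1$ and tends to $1$ as $|\xi|\to\infty$. But the zero $z_0$ makes the increment at least $2\pi$. This contradiction proves the claim.

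If $V$ were not real, $W_c(0)=c+\overline{c\rho}$ would take every complex value, including $W'(0)\ne0$. So $V$ is real, and by symmetry so is $V'$. Applying the claim to the real multiples of $W$ shows that $W/W'$ takes no real values. Its argument is therefore bounded, which gives $\a(V)=\a(V')$. Finally, $\rho(V)=\rho(V')$ would imply $W_c(0)=W'_c(0)$ for all $c$, contrary to the claim.
\end{proof}

\begin{lem}\label{circle}
For every $s$, the map $\rho$ is a homeomorphism of $R_s$ onto the unit circle.
\end{lem}
\begin{proof}
Let $V,V'\in R_s$ have the same $\rho$. Their exponents differ by a real vector, which is zero by Lemma \ref{two}. So $V-V'$ lies in some $\B(w)$ and vanishes at the origin. Hence $V=V'$.

Now let $|\rho|=1$. For $h\in C(\T)$ put
\[
g_h=\rho\exp\bigl(-2i\,\a_s\cdot(x,y)-2i\im h\bigr).
\]
This function is periodic and has modulus $1$. By (C), the continuous map $h\mapsto G(bg_h)$ of $C(\T)$ has relatively compact range. By Schauder's theorem it has a fixed point $h$. Choose $p,q$ with $(\im p,\im q)=\a_s$ and $p+iq=2\langle bg_h\rangle$. Then $V_1=e^{px+qy+h}$ satisfies $\pb V_1=b\rho\overline V_1$, so $(V_1,\rho\overline V_1)\in R_s$. Thus $\rho$ is a continuous bijection of the compact set $R_s$ onto the circle.
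\end{proof}

Consequently
\[
I_s:=p(R_s)
\]
is a segment or a point on the line $\im p=n/2\ell_1$. These will be the cuts. The set $R_0$ contains $(\phi,\phi)$ and $V^*$, so $I_0\supset[-t_0,t_0]$ is not a point.

\begin{lem}\label{fibre}
{\rm(a)} If $\dim\B(w)>1$, then $\dim\B(w)=2$, and there is $s$ such that $R_s\subset\B(w)$, the set $I_s$ is a point, and every $V\in X\cap\B(w)$ has $p(V)\in I_s$ and $\a(V)=\a_s$.

{\rm(b)} For $V\in X$, one has $p(V)\in I_s$ if and only if $\a(V)=\a_s$. In particular, the sets $I_s$ are pairwise disjoint.

{\rm(c)} If $I_s$ is not a point, then $p^{-1}(I_s)=R_s$.

{\rm(d)} The map $p$ is injective over $\Omega:=\C\setminus\bigcup_sI_s$.
\end{lem}
\begin{proof}
(a) The evaluation $V\mapsto V(0)\in\C^2$ is injective on $\B(w)$, hence bijective. So $X\cap\B(w)$ is a closed disc with coordinate $\rho$. On this disc $p$ and $q$ are continuous and are determined by $w$ up to a discrete set, so they are constant. The boundary of the disc lies in some $R_s$, and equals $R_s$ by Lemma \ref{circle}.

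(b)--(d) Let $V\ne V'$ be elements of $X$ with $p=p'$. If $q\ne q'$, they lie in the same $R_s$ by Lemma \ref{two}. If $q=q'$, they are independent elements of one space $\B(w)$, and (a) applies. In both cases there is $s$ with $p\in I_s$ and $\a(V)=\a(V')=\a_s$, and in the second case $I_s$ is a point. This gives (d). Taking $V'\in R_s$ gives (c) and the ``only if'' part of (b).

Conversely, let $\a(V)=\a_s$. If $V$ is real, then $p(V)\in I_s$ by definition. If not, $V$ and $V^\tau$ are independent and have the same real multipliers, so (a) applies.
\end{proof}

We next determine the position of the distant cuts.

\begin{lem}\label{asym}
Uniformly on $X$, as $|p|\to\infty$, one has $l\to0$ and $p^2+q^2=u_0+O(|p|^{-2})$. Consequently $p=\hat p_s+O(|s|^{-3})$ on $I_s$.
\end{lem}
\begin{proof}
Since $l$ is bounded, $k=p-l\to\infty$. The periodic functions $f_j=e^{-kz-l\bar z}V_j$ are uniformly bounded, and $kf_2=\bar bf_1-\p f_2$. So $f_2\to0$ as a distribution, and hence weakly in $L^4(\T)$. By (\ref{apriori}) and (C), $h$ stays in a compact subset of $C(\T)$. Therefore $bg=be^{-h}f_2\to0$ weakly as well. Using (\ref{apriori}) again, we get $l\to0$ and $h\to0$ uniformly. Thus $f=f_1+f_2$ is bounded and $\langle f\rangle\to1$.

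By Lemma \ref{red}, $(\p+k)(\pb+l)f=\frac u4f$. Put $v=-G(u/4)$, so that $\pb v=(u_0-u)/4$. Multiplying the equation by a smooth periodic function $\chi$ and averaging gives
\[
\Bigl(kl-\frac{u_0}4\Bigr)\langle f\chi\rangle=\bigl\langle f\,\bigl(k\,\pb\chi-\p\pb\chi-\chi\,\pb v+l\,\p\chi\bigr)\bigr\rangle .
\]
Take $\chi=1+k^{-1}v+k^{-2}(\p v+v^2/2)$. In $k\,\pb\chi-\p\pb\chi-\chi\,\pb v$ the terms of orders $1$ and $k^{-1}$ cancel. Hence
\[
kl-u_0/4=O\bigl(|k|^{-2}+|l|\,|k|^{-1}\bigr).
\]
This gives first $l=O(|k|^{-1})$, and then $p^2+q^2=4kl=u_0+O(|k|^{-2})$.

For $V\in R_s$ write $(\re p,\re q)=\mu\a_s^\perp+\nu\a_s$, where $\a_s^\perp=(m/2\ell_2,-n/2\ell_1)$. Since $l\to0$, we have $\mu\to1$ as $|s|\to\infty$. The imaginary and real parts of the estimate for $p^2+q^2$ give
\[
\nu=O(|s|^{-4}),\qquad \mu^2+\nu^2=1+u_0|\a_s|^{-2}+O(|s|^{-4}).
\]
Comparison with (\ref{res}) completes the proof.
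\end{proof}

In particular, the family $\{I_s\}$ is locally finite. The open set $\Omega\cap(-\Omega)$ contains the strips between the lines $\im p=n/2\ell_1$, and by Lemma \ref{asym} it meets each of these lines. So both $\Omega\cap(-\Omega)$ and $\Omega$ are connected.

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Step 1. The first sheet.} We show that over each $p\in\Omega$ there is exactly one element $V(p)\in X$, and that $V(p)$ and its exponent $q(p)$ are holomorphic in $p$.

Apply (D) to the operators
\[
D(p,q)=\begin{pmatrix}\pb+l&-b\\-\bar b&\p+k\end{pmatrix}:\ W^{3,2}(\T,\C^2)\to W^{2,2}(\T,\C^2).
\]
They have index zero, and multiplication by $e^{px+qy}$ identifies their kernels with the spaces $\B(w)$. The function $\delta$ vanishes at $(t_0,0)$, so its zero set contains a nonconstant holomorphic disc. On this disc $(\im p,\im q)$ is not constant. Hence some Bloch solution has a nonreal multiplier, and by Lemma \ref{fibre}(b) the set $p(X)\cap\Omega$ is nonempty. It is closed in $\Omega$ because $p$ is proper.

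To see that it is open, let $V^0\in X$ have exponents $(p^0,q^0)$ with $p^0\in\Omega$. Then $|\rho(V^0)|<1$, and $\ker D(p^0,q^0)$ is one-dimensional by Lemma \ref{fibre}(a). Each nearby zero $(p,q)$ of $\delta$ gives a solution $e^{px+qy}f(p,q)$. After normalization it belongs to $X$. Its exponents are exactly $(p,q)$, since $f_1(p,q)$ is uniformly close to $f_1^0$ and so has a periodic logarithm.

By Lemma \ref{fibre}(d), for each $p$ near $p^0$ the function $\delta(p,\cdot)$ therefore vanishes at no more than one point near $q^0$. By the Weierstrass preparation theorem, $\delta$ is a unit times $(q-q(p))^N$, with $N\ge1$ and $q(p)$ holomorphic. This proves openness and holomorphy. Since $\Omega$ is connected, $p(X)\supset\Omega$.

\smallskip
\emph{Step 2. Admissibility.} Let $p=t+i/(4\ell_1)$ with $t$ large, and let $w$ be the multipliers of $V(p)$. They are not both real. By (\ref{dual}) and Lemma \ref{red}, $\B(w^{-1})\ne0$. So some $V'\in X$ has multipliers $w^{-1}$ or $\bar w^{-1}$. In both cases $\re p'=-t$, and $l+l'$ is small by Lemma \ref{asym}.

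In the second case $\re q'=-\re q$ and $\im p'\in\im p+\ell_1^{-1}\Z$. Then $2\im(l+l')\in\ell_1^{-1}(\Z+\frac12)$, which is impossible. In the first case $p+p'=in/\ell_1$ and $q+q'=im/\ell_2$ for some integers $n,m$. Then $2(l+l')=in/\ell_1-m/\ell_2$, which forces $n=m=0$.

Thus $q(-p)=-q(p)$ on a ray, and hence on all of $\Omega\cap(-\Omega)$. Let $p$ tend to a point of $I_s$ within this set. By properness and Lemma \ref{fibre}(b), $\a(V(p))\to\a_s$. So $\a(V(-p))\to\a_{-s}$, and for the same reason $-p$ tends to a point of $I_{-s}$. Hence $I_{-s}=-I_s$. Together with Lemmas \ref{fibre}(b) and \ref{asym}, this shows that the collection $\Pi$ of those $I_s$ which are not points is admissible.

\smallskip
\emph{Step 3. Cuts that reduce to points.} Let $I_s=\{p_s\}$. By properness, $V(p)$ and $q(p)$ are bounded near $p_s$. So they extend holomorphically, and $V(p_s)\in X$. By the maximum principle, $|\rho(V(p_s))|<1$. By Lemma \ref{fibre}(a),(b), the multipliers $w$ of $V(p_s)$ are real, and $V(p_s),V(p_s)^\tau$ form a basis of $\B(w)\supset R_s$. Now $V(P)$ is defined and holomorphic on the whole open first sheet of $\G(\Pi)$, and $\rho(P):=\rho(V(P))$ satisfies $|\rho|<1$ there.

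\smallskip
\emph{Step 4. The ovals.} Let $I_s\in\Pi$. As $P$ approaches $a_s$ from the first sheet, all limit points of $V(P)$ lie in $R_s$, by properness and Lemma \ref{fibre}(c). So $|\rho(P)|\to1$, and $\rho$ extends holomorphically across $a_s$ by Schwarz reflection. Since $|\rho|<1$ on one side of $a_s$, we have $d\rho\ne0$ on $a_s$. Thus $\rho$ is a covering of the unit circle by $a_s$.

By Lemma \ref{circle}, an element of $R_s$ is determined by $\rho$. Hence $V(P)$ extends continuously to $a_s$, and $V:a_s\to R_s$ is a covering that preserves $p$. Only one point of $a_s$ lies over an endpoint of $I_s$, so this covering has degree one. Therefore \emph{$V$ maps $a_s$ bijectively onto $R_s$, and $1+\rho$ has exactly one zero $\gamma_s$ on $a_s$, which is simple.}

On $a_s$ we have $V=V^\tau/\bar\rho$. So the formula $V(\tau P)=V(P)^\tau/\overline{\rho(P)}$ continues $V$ holomorphically to a neighborhood of $a_s$.

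\smallskip
\emph{Step 5. The Bloch function.} On the first sheet and near the ovals, let $w(P)$ be the multipliers of $V(P)$ and put
\[
\psi(\cdot,P)=\frac{V_1(P)+V_2(P)}{1+\rho(P)} .
\]
Near the ovals, Step 4 gives $\psi(\cdot,\tau P)=\overline{\psi(\cdot,P)}$ and $w(\tau P)=\overline{w(P)}$. These identities extend $\psi$ and $w$ to all of $\G(\Pi)$, and (1) holds.

The only possible poles of $\psi$ are simple poles at the points $\gamma_s$. By Lemma \ref{red}, the numerator vanishes identically in $x,y$ only when $V(P)=V^*$. Since $V^*\in R_0$ and $\rho(V^*)=-1$, this happens exactly at $\gamma_0$. So $\gamma_0$ is a removable singularity, while every other $\gamma_s$ is a pole. This proves (3).

Attach to each point $P$ of the closed first sheet the line $\C V(P)$, and to $\tau P$ the line $\C V(P)^\tau$. Distinct points receive distinct lines. By Steps 1, 3 and 4, every one-dimensional space $\B(w)$ is one of these lines. By Lemma \ref{fibre}(a) and Step 3, every other nonzero $\B(w)$ is the sum of the lines at $p_s$ and $\tau p_s$ for a one-point cut $I_s$, and it contains no other attached line. For $w\ne w_*$, Lemma \ref{red} turns these statements into (2).

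Finally, $\B(w_*)$ contains $V^*\in R_0$ and $I_0$ is not a point, so $\dim\B(w_*)=1$ by Lemma \ref{fibre}(a),(b). Thus $\gamma_0$ is the only point with $w(P)=w_*$. The function $\psi(\cdot,\gamma_0)$ equals $1$ at the origin, so it spans the one-dimensional space $\B_H(w_*)$. This proves (2) and completes the proof.
\end{proof}

\begin{rem}
Positivity of $H$ is needed only to produce $\phi$ in Lemma \ref{pos}. The proof also explains why $a_0$ is exceptional. Every oval contains one point where $\rho=-1$, and on $a_0$ the solution at that point spans the kernel of the map $V\mapsto V_1+V_2$.
\end{rem}

\noindent\textbf{Example.} Let $u=u(y)>0$. Then $b$ depends only on $y$, and normalized translations in $x$ act on $X$ without changing $p$. By uniqueness over $\Omega$, $\psi=e^{px}\chi(y)$, where $\chi$ is a Floquet solution of the Hill equation $-\chi''+u\chi=p^2\chi$. The cuts on the real axis consist of those $p$ for which $p^2$ lies in the closure of a gap in the spectrum of the Hill operator. The semi-infinite gap gives $I_0$. Each open finite gap gives a pair of cuts $I_{(0,\pm m)}$, so indices with $n=0$ do occur.

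\end{document}
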